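# Lifshitz scaling and the order of the holographic p-wave superfluid transition at large superfluid velocity

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically the probe Maxwell-complex vector superfluid in a Lifshitz black hole with $d\ge2$ spatial dimensions and dynamical exponent $1\le z<d$. For every $z>1$ and every mass above the Breitenlohner-Freedman bound, we prove that the transition is second order at sufficiently large superfluid velocity. In AdS$_4$ it is first order there for every such mass, so the threshold in $z$ is exactly one. For $d=2$, $m^2\ge0$ and $z$ close to one, the order changes at least twice, the last time at $T/\mu$ of order $(z-1)^{3/2}$. For $d=2$, $3/2\le z<2$ and heavy fields, the transition is second order at all velocities. We also obtain the exact low-temperature grand potential and supercurrent, which do not depend on the mass. The critical velocity diverges as $T^{-(z-1)/z}$, so at large velocity a larger $z$ favors the condensate.

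## I. Introduction

Gauge/gravity duality [1] describes a strongly coupled superfluid by a black hole with charged hair [2]. Systems in which time and space scale differently are modeled by the Lifshitz geometry [3]. We use its finite-temperature version

$$ds^2=-r^{2z}f\,dt^2+\frac{dr^2}{r^2f}+r^2\sum_{i=1}^d dx_i^2,\qquad f=1-\frac{r_0^{z+d}}{r^{z+d}},\qquad T=\frac{(z+d)r_0^z}{4\pi}. \tag{1}$$

Holographic superflows were introduced in Refs. [4,5], where the transition was seen to turn from second to first order as the velocity grows. Areán, Basu and Krishnan [6] analyzed large velocities for the $s$-wave model at $z=1$ through a double scaling limit. In AdS$_4$ they found a first-order transition for the masses they could treat numerically, up to $m^2=20$. In AdS$_5$ they found a critical mass, and also a first-order transition between two superfluid phases, the Cave of Winds.

Wu et al. [7] studied superflow in the Maxwell-complex vector (MCV) model [8] on the background (1) with $d=2$. They solved the equations numerically for operator dimensions $\Delta=3/2,2$ and several $z\le3/2$. Raising $z$ produced a second "translating point", where the order changes back, and eventually removed the first-order transition. They also concluded that the critical temperature falls with $z$ at every velocity. Later analytic work includes a Lifshitz family solved near its critical point [9]. Without superflow, Yu [10] excluded first-order transitions in the probe Abelian Higgs model by a convexity argument related to that of Brezis and Oswald [11]. Superflow spoils this convexity.

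Three questions remain. (i) How large must $z$ be for the transition at large velocity to be second order? (ii) Can the first-order transition be excluded at all velocities? (iii) What is the superfluid state at low temperature? We answer (i) for all masses, (ii) for heavy fields, and (iii) at fixed $S_y r_0^{z-1}/\mu$, where $S_y$ is the superfluid velocity and $\mu$ the chemical potential. The main tool is a lower bound on the grand potential that holds for condensates of any size. As in Ref. [7], we work in the probe limit with homogeneous states.

Section II reduces the grand potential to a functional of the vector field. Section III determines the order of the transition, Sec. IV gives the supercurrent, and Sec. V contains the conclusions.

## II. Field equations and the grand potential

The MCV Lagrangian is $-\frac14F_{\mu\nu}F^{\mu\nu}-\frac12\rho^\dagger_{\mu\nu}\rho^{\mu\nu}-m^2\rho_\mu^\dagger\rho^\mu$, with $\rho_{\mu\nu}=D_\mu\rho_\nu-D_\nu\rho_\mu$ and $D_\mu=\nabla_\mu-iA_\mu$. We take $\rho_\mu dx^\mu=\rho\,dx_1$ and $A_\mu dx^\mu=\phi\,dt+A\,dx_2$, for which the magnetic moment coupling vanishes. Set $r_0=1$, $u=1/r$, and

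$$n=z+d,\qquad b=n-2,\qquad f=1-u^n,\qquad w=u^{1-b},\qquad p=wf .$$

With a prime for $d/du$, the grand potential density is the on-shell value of

$$\Omega=\int_0^1\!du\left[p\rho'^2+w\Big(\frac{m^2}{u^2}+A^2\Big)\rho^2+\frac p2A'^2-u^{z+1-d}\Big(\frac{\phi^2\rho^2}{f}+\frac{\phi'^2}{2}\Big)\right]. \tag{2}$$

For $d=2$ its Euler-Lagrange equations are those of Ref. [7]. We require regularity and $\phi=0$ at the horizon. At the boundary,

$$\phi\to\mu,\qquad A=S-J_yu^b+\cdots,\qquad \rho\sim u^\Delta,\qquad \Delta=\tfrac12\big(b+\sqrt{b^2+4m^2}\big).$$

Throughout, $1\le z<d$ and $m^2>-b^2/4$. In these units the reduced temperature is $\mathcal T=n/(4\pi\mu)$ and the reduced velocity is $v=S/\mu^{1/z}$, so low temperature means large $\mu$.

The normal solution is $\phi=\mu\phi_0$ with $\phi_0=1-u^{d-z}$, and it has $\Omega_N=-(d-z)\mu^2/2$. Define

$$V=\frac{u^{2z-2}\phi_0^2}{f},\qquad s=\int_0^u\frac{du}{p},\qquad \tau=\int_0^s\frac{ds}{V}=\frac{\phi_0^{-1}-1}{d-z},\qquad dN=w\rho^2du, \tag{3}$$

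and let $V_*=\sigma_c^2=\sup V$. From now on $s\in(0,\infty)$ is a radial coordinate. Put $\phi=\mu\phi_0\alpha$ and $A=S\beta$ in (2), integrate the $\phi'^2$ term by parts, and solve the two linear gauge field equations. This gives $\Omega=\Omega_N+F[\rho]$, where

$$F=H+S^2E_1-\mu^2E_V,\qquad H=\int\rho_s^2\,ds+m^2\!\int\frac{dN}{u^2},\qquad E_g=\min_{\chi(0)=1}\int g\Big(\chi^2dN+\tfrac12\chi_s^2ds\Big). \tag{4}$$

The minimizers for $g=1$ and $g=V$ are $\beta$ and $\alpha$. Solutions of the field equations are the critical points of $F$, and the favored state minimizes $F$.

The function $\beta$ is positive, convex and nonincreasing. With $d\nu=2\beta\,dN$ and $j=-\beta_s$, we have

$$j(s)=\int_s^\infty d\nu,\qquad k:=1-\beta=\int\min(s,l)\,d\nu(l),\qquad \|j\|^2:=\int j^2ds=\int k\,d\nu . \tag{5}$$

Also $2E_1=j(0)$, and the supercurrent is $J=bJ_y=2SE_1$.

We use three elementary facts. Below, $c$ and $C$ denote positive constants, and $\asymp$ means that a ratio lies between two such constants.

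**(P1)** The function $h=u^{b/2}$ obeys $-(ph')'\ge\frac{b^2}{4}wh/u^2$. By the resulting Hardy inequality, $H\asymp\int\rho_s^2ds$ on functions with $\rho(0)=0$, which form our function space. Hence $\rho^2\le CsH$. Since $sw$ is integrable in $u$, we have $\int dN\le CH$, and weak convergence implies convergence in $L^2(w\,du)$.

**(P2)** Since $0\le\alpha,\beta\le1$, each $E_g$ is continuous in $L^2(w\,du)$. The trial function $(1-\tau/\tau_0)_+$ with small $\tau_0$ gives $E_V\le\epsilon H+C_\epsilon$ for any $\epsilon>0$. Thus $F$ is coercive and attains its minimum.

**(P3)** Let $D_g=\int g\,dN-E_g$ and $P_g(s)=\int_s^\infty g\,dN$. Using $\chi^2\ge1-2(1-\chi)$ and completing the square gives $0\le D_g\le2\int P_g^2\,ds/g\le CH^2$ for $g=1,V$.

It follows that

$$F=L-S^2D_1+\mu^2D_V,\qquad L=H+\int(S^2-\mu^2V)\,dN. \tag{6}$$

The normal state is linearly stable, $L\ge0$, precisely when $S\ge S_c$, where

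$$S_c^2(\mu)=\sup_{\rho\ne0}\frac{\mu^2\int V dN-H}{\int dN}. \tag{7}$$

We consider $\mu>\mu_0$, where $\mu_0$ is defined by $S_c(\mu_0)=0$. Note that $F$ increases with $S$.

The transition is *continuous* if $\rho=0$ is the only minimizer at $S=S_c$. By (P1) and (P2), minimizers then tend to zero as this point is approached.

It is *first order* if $\min F<0$ at $S=S_c$. The condensate then survives up to some $S_t>S_c$. There it jumps to zero, because $F\ge cH-CH^2$ near $S_t$.

## III. Order of the transition versus the temperature

### A. A lower bound on the grand potential

In this subsection $1<z<d$.

**Lemma 1.** *The function $G=\sqrt V$ vanishes at both ends, increases up to a single maximum at $s_*$, and then decreases. It is strictly concave in $s$ on $(0,s_*)$.*

*Proof.* Write $G=\ell\phi_0$ with $\ell=u^{z-1}f^{-1/2}$. Since $(p\ell^2\phi_0')'=0$, we have $G_{ss}=p\phi_0(p\ell')'$. Here

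$$p\ell'=u^{1-d}f^{-1/2}(z-1+au^n),\qquad a=\frac n2-z+1>0,$$

so

$$u\,\frac{(p\ell')'}{p\ell'}=1-d+\frac{nu^n}{2f}+\frac{nau^n}{z-1+au^n}.$$

The right side increases from $1-d<0$ to $+\infty$. Thus $G$ is first strictly concave and then strictly convex. It is positive and tends to zero, so it decreases throughout the convex part. The claims follow. ∎

Let $M=s/\tau$ be the harmonic mean of $V$ over $(0,s)$. It satisfies $M_s=(1-M/V)/\tau$. On $(0,s_*]$ we have $M<V$, so $M$ increases until it meets $V$ at a point $s_1>s_*$. The crossing is unique, since $(M-V)_s=-V_s>0$ at any crossing. Define

$$M_*=M(s_1)=V(s_1)<V_*. \tag{8}$$

We write $u_*$ and $u_1$ for the values of $u$ at $s_*$ and $s_1$.

**Lemma 2.** *For every $\rho$ there is a function $K\ge k$ with $K(0)=0$ and $\int VK_s^2\,ds\le M_*\|j\|^2$.*

*Proof.* For $l\le s_1$, let $K_l(s)=M(l)\min(\tau(s),\tau(l))$. For $l>s_1$, let $K_l=M_*\tau(s)$ on $s\le s_1$ and $K_l=\min(s,l)$ on $s\ge s_1$. Because $M$ increases on $(0,s_1]$, we have $K_l\ge\min(s,l)$. For $l\le l'$,

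$$\int V\,\partial_sK_l\,\partial_sK_{l'}\,ds=\begin{cases}l\,M(\min(l',s_1)),& l\le s_1,\\[2pt] M_*s_1+\int_{s_1}^lV\,ds,& l>s_1.\end{cases}$$

Both expressions are at most $M_*l$. Take $K=\int K_l\,d\nu(l)$ and use (5). ∎

**Lemma 3.** *(i) Let $m^2\ge0$ and $0\le\theta\le1$. Suppose that $m^2/u^2-(1-\theta)\mu^2V\ge U$ on $(0,1)$ for a constant $U\ge0$. Then*

$$F[\rho]\ge L[\beta\rho]+\tfrac12\big(S^2+2U-\theta^2M_*\mu^2\big)\|j\|^2 . \tag{9}$$

*(ii) There is a constant $C_0(z,d)$ with the following property. For any mass and $S^2\ge M_*\mu^2$, each $\rho$ admits a function $0<\gamma\le\beta$ such that*

$$F[\rho]\ge L[\gamma\rho]+\tfrac12\big(S^2-M_*\mu^2-C_0\big)\|j\|^2 . \tag{10}$$

*Proof.* Test $E_V$ with $\chi=(1-\theta K)_+$. Since $\chi\le\theta\beta+1-\theta$, we have $\chi^2\le\theta\beta^2+1-\theta$. Lemma 2 then gives

$$F\ge H[\rho]+\int(S^2-\mu^2V)\beta^2dN-(1-\theta)\mu^2\!\int V(1-\beta^2)\,dN+\tfrac12(S^2-\theta^2M_*\mu^2)\|j\|^2. \tag{11}$$

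(i) Integration by parts yields

$$H[\rho]-H[\beta\rho]=\int(1-\beta^2)\Big(\rho_s^2ds+\frac{m^2}{u^2}dN\Big)+\int\rho^2\beta\,d\nu .$$

Insert this in (11) and drop the nonnegative terms containing $\rho_s^2$ and $\rho^2\beta\,d\nu$. The mass term and the third term of (11) add up to at least $U\int(1-\beta^2)dN$. This is at least $U\int k\,d\nu=U\|j\|^2$, which proves (9).

(ii) Take $\theta=1$, and fix $s_a$ with $V\le M_*$ on $(0,2s_a]$. Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ for $s\le s_a$ and $\zeta=1$ for $s\ge2s_a$. Define $\gamma$ by $\gamma_s=-\zeta j$ and $\gamma=\beta$ for $s\ge2s_a$. Then $\gamma\le\beta$, and the two differ only where $S^2-\mu^2V\ge0$. We may therefore replace $\beta^2$ by $\gamma^2$ in the second term of (11).

By (P1), $H=\int[h^2(\rho/h)_s^2+Q\rho^2]\,ds$ with $Q\ge0$. Using $j_s\le0$, we find

$$H[\rho]-H[\gamma\rho]\ge-\int\frac{\rho^2\gamma}{h^2}(h^2\zeta j)_s\,ds\ge-\int\frac{(h^2\zeta)'}{2wh^2}\,j\,d\nu\ge-Cj(s_a)^2 .$$

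In the last step the fraction is bounded and vanishes for $s<s_a$. Since $j$ is nonincreasing, $j(s_a)^2\le\|j\|^2/s_a$, which gives (10). ∎

### B. Low temperatures for $z>1$

**Theorem 1.** *Let $1<z<d$ and $m^2>-b^2/4$.*

*(a) As $\mu\to\infty$, $S_c=\sigma_c\mu-O(1)$.*

*(b) Suppose that $S_c^2>M_*\mu^2+\max(C_0,0)$, or that $m^2\ge0$ and $S_c^2+2m^2>M_*\mu^2$. Then the normal state is the only minimizer for all $S\ge S_c$. As $\delta=S_c^2-S^2\downarrow0$, every minimizer satisfies*

$$\Omega_N-\Omega\asymp\delta^2,\qquad H[\rho]\asymp\delta,\qquad J\asymp\delta. \tag{12}$$

*In particular, the transition is second order at all sufficiently low temperatures.*

*Proof.* (a) Equation (7) gives $S_c^2<V_*\mu^2$. A smooth bump of width $\mu^{-1/2}$ centered at $u_*$ gives $S_c^2\ge V_*\mu^2-C\mu$.

(b) Use Lemma 3(ii), or Lemma 3(i) with $\theta=1$, $U=m^2$ and $\gamma=\beta$. For $S$ near $S_c$ we obtain

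$$F\ge L[\gamma\rho]+c\|j\|^2. \tag{13}$$

At $S=S_c$ this is positive unless $\rho=0$, and $F$ increases with $S$. This proves the first claim.

Next write $L_c$ for $L$ at $S_c$, and put $\lambda=2\delta/S_c^2$. Then

$$L=(1-\lambda)L_c+\lambda\Big[H+\int\big(\tfrac12S_c^2-\mu^2V\big)dN\Big].$$

Because $V(0)=0$, the last integrand is positive on some interval $(0,s_0)$. Hence

$$L[\gamma\rho]\ge-C\delta\int_{s_0}^\infty\beta^2dN\ge-C\delta\,j(s_0)\ge-C\delta\|j\|/\sqrt{s_0}.$$

With (13), this gives $\min F\ge-C\delta^2$. Conversely, insert $\sqrt{c\delta}$ times the zero mode of $L_c$ in (6). For small $c$, (P3) gives $\min F\le-c'\delta^2$.

Now take a minimizer at $\delta$ and use it as a trial state at $0$ and at $2\delta$. Its value of $F$ changes by $+\delta E_1$ and $-\delta E_1$, so the two bounds on $\min F$ force $E_1\asymp\delta$. Finally, $cE_1\le H\le\mu^2E_V\le\mu^2V_*E_1$. This proves (12).

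By (a) and (8), the hypothesis of (b) holds for all large $\mu$. ∎

The same conclusion holds on cooling at a fixed large $v$. Along this path $S/\mu$ decreases, while $S_c/\mu$ increases by (7), so the two cross once. Before the crossing, either $\mu$ is large enough for Theorem 1, or $S>\sigma_c\mu$. In the latter case $F\ge H$, so in both cases the state is normal.

Part (a) gives the critical velocity and the critical temperature:

$$v_c\sim\sigma_c\Big(\frac{n}{4\pi\mathcal T}\Big)^{(z-1)/z}\quad(\mathcal T\to0),\qquad \mathcal T_c\sim\frac{n}{4\pi}\Big(\frac{\sigma_c}{v}\Big)^{z/(z-1)}\quad(v\to\infty). \tag{14}$$

At $z=1$ we have $V<1$, and there is no condensate for $v\ge1$. For $z>1$ there is one at every velocity, and the exponent $z/(z-1)$ decreases with $z$. The ordering of critical temperatures reported in Ref. [7] is therefore reversed at large velocity.

### C. The case $z=1$ and the second translating point

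**Theorem 2.** *Let $d=2$, and let $m^2$ lie in a compact subset of $(-1/4,\infty)$.*

*(a) There are $\mu_1,c>0$ such that the transition is first order whenever $\mu\ge\mu_1$ and $0\le z-1\le c\mu^{-2/3}$. In particular, at $z=1$ it is first order at all low temperatures.*

*(b) If $m^2\ge0$ and $z-1>0$ is small, it is second order for $\mu\ge C(z-1)^{-3/2}$.*

*(c) For each $1\le z<2$, it is continuous when $\mu$ is close to $\mu_0$.*

*Proof of (a).* Put $\varepsilon=z-1$, $\eta=\mu^{-2/3}$ and $\xi=u/\eta$. At $z=1$ this is the double scaling limit of Ref. [6]. It suffices to prove the claim eventually along any sequence with $\eta\to0$, $\varepsilon/\eta\to0$ and $m^2$ convergent. On such a sequence $\kappa=\eta^{2\varepsilon}\to1$.

*Step 1: the limiting functional takes negative values.* Let $H_\infty[R]=\int_0^\infty(R_\xi^2+m^2R^2/\xi^2)\,d\xi$. Let $\psi$ be the normalized ground state of $H_\infty+\int2\xi R^2d\xi$, with eigenvalue $\delta_0$. For $\beta_{\xi\xi}=2R^2\beta$ with $\beta(0)=1$ and $\beta$ bounded, put $e=R^2\beta^2+\frac12\beta_\xi^2=\frac14(\beta^2)_{\xi\xi}$. Define

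$$F_\infty[R]=H_\infty+\int(2\xi-\delta_0)\,e\,d\xi=H_\infty-\delta_0\int R^2\beta\,d\xi+\tfrac12\big(1-\beta(\infty)^2\big). \tag{15}$$

Let $\xi,\xi'$ be independent random variables with density $\psi^2$, and set $\xi_<=\min(\xi,\xi')$. Write $a_1=\langle\xi\rangle$ and $a_2=\langle\xi_<\rangle<a_1$. Stationarity under dilations gives $H_\infty[\psi]=a_1$, so $\delta_0=3a_1$.

For $R=\sqrt\lambda\,\psi$, iteration of $\beta=1-2\int\min(\xi,\xi')R^2\beta\,d\xi'$ gives

$$\int R^2\beta\,d\xi=\lambda-2a_2\lambda^2+O(\lambda^3),\qquad 1-\beta(\infty)=2a_1\lambda-4\langle\xi\xi_<\rangle\lambda^2+O(\lambda^3).$$

By symmetry, $2\langle\xi\xi_<\rangle=\langle\xi_<^2\rangle+a_1^2$. The term linear in $\lambda$ cancels in (15), and the coefficient of $\lambda^2$ is

$$6a_1a_2-2\langle\xi_<^2\rangle-4a_1^2\le-2(a_1-a_2)(2a_1-a_2)<0. \tag{16}$$

By continuity, $F_\infty[R]<0$ for some smooth compactly supported $R$. This remains true when $\delta_0$ is replaced by a slightly smaller number $\delta_1$.

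*Step 2: an upper bound on $S_c$.* By (7), $S_c^2=\mu^2(\kappa-\eta\omega)$. Here $\omega$ is the lowest eigenvalue of

$$\int\xi^{-\varepsilon}\Big[fR_\xi^2+\frac{m^2R^2}{\xi^2}+\frac{\kappa-V}{\eta}R^2\Big]d\xi$$

with respect to $\int\xi^{-\varepsilon}R^2d\xi$. We have

$$\frac V\kappa\le\xi^{2\varepsilon}\frac{(1-u)^2}{1-u^3}\le\xi^{2\varepsilon}e^{-2u}\le e^{-2(\eta-\varepsilon)\xi}.$$

For fixed $\Xi$, the potential $(\kappa-V)/\eta$ is therefore at least $\min(2\xi,4\Xi)-o(1)$, uniformly.

Split $R$ by a quadratic partition of unity that varies on $[\Xi,2\Xi]$. The localization error is $O(\Xi^{-2})$. On the outer piece $H\ge0$ and the potential exceeds $\delta_0$ for large $\Xi$. On the inner piece $f\to1$, and $R=\xi^{\varepsilon/2}\tilde R$ gives $\int\xi^{-\varepsilon}R_\xi^2\ge\int\tilde R_\xi^2$. By Hardy's inequality, the Rayleigh quotient of that piece is at least $\delta_0-o(1)$.

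Letting $\Xi\to\infty$, we obtain $\liminf\omega\ge\delta_0$. Hence $S^2=\mu^2\kappa(1-\eta\delta_1)$ eventually exceeds $S_c^2$.

*Step 3: a trial state.* Let $\rho=R(u/\eta)/\eta$. The equation for $\beta$ gives $\int(\beta\chi\,dN+\frac12\beta_s\chi_s\,ds)=E_1$ whenever $\chi(0)=1$. Use $V\chi^2\ge2\kappa\beta\chi-\kappa^2\beta^2/V$, and the same inequality for the derivatives. This bounds $E_V$ from below, and for the $S$ of Step 2 it gives

$$F\le H+\mu^2\kappa\int\Big(\frac\kappa V-1-\eta\delta_1\Big)\Big(\beta^2dN+\tfrac12\beta_s^2ds\Big).$$

The integrand is supported in a fixed bounded interval of $\xi$. There $(\kappa/V-1)/\eta\to2\xi$, dominated by $C\xi^{-1/2}$. So $\eta^{3+\varepsilon}$ times the right side converges to the negative number found in Step 1. Thus $F<0$ at some $S>S_c$, and therefore at $S_c$.

*Proof of (b).* Now put $u=\varepsilon\xi$. Uniformly on compact subsets of $\xi>0$, Eq. (3) gives

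$$V=\varepsilon^{2\varepsilon}\big[1+\varepsilon(2\ln\xi-2\xi)+o(\varepsilon)\big],\qquad M=\varepsilon^{2\varepsilon}\big[1+\varepsilon(2\ln\xi-\xi-2)+o(\varepsilon)\big].$$

The curves cross at $\xi=2+o(1)$. Hence $V\ge M_*+\varepsilon/3$ on $1\le\xi\le3/2$ for small $\varepsilon$. A fixed bump in this interval gives $S_c^2\ge(M_*+\varepsilon/3)\mu^2-C\varepsilon^{-2}$. Theorem 1(b) applies once $\mu^2>3C\varepsilon^{-3}$.

*Proof of (c).* Suppose that along a sequence $\mu\downarrow\mu_0$ there are $\rho\ne0$ with $F\le0$ at $S=S_c\to0$. By (P2), $H$ is bounded. By (6) and (P3), both $L$ and $D_V$ are $o(H^2)$. The bound on $L$ shows that $\rho/\sqrt H$ has a weak subsequential limit with $\int VdN=\mu_0^{-2}$.

Testing $E_V$ with $1-cH\min(\tau,1)$ gives

$$D_V\ge cH\int V\min(\tau,1)\,dN-\tfrac12c^2H^2\ge c'H^2$$

for small $c$. This contradicts $D_V=o(H^2)$. ∎

For $m^2\ge0$ and small $z-1>0$, the order thus changes at least twice along the phase boundary. The lowest-temperature translating point lies at

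$$\mathcal T\asymp(z-1)^{3/2}. \tag{17}$$

This accounts for the two translating points seen in Ref. [7], and shows that the second one reaches zero temperature exactly at $z=1$.

Part (a) also applies to the AdS$_4$ scalar model. Writing the scalar of mass $m_s$ as $u\rho$ gives (4) with $m^2=m_s^2+2$ and an extra term $\int u\rho^2du$ in $H$. This term is nonnegative and disappears in the scaling limit. The first-order transition observed in Ref. [6] therefore occurs for every $m_s^2>-9/4$ in the standard quantization.

### D. Heavy fields at all velocities

**Theorem 3.** *Let $d=2$ and $3/2\le z<2$. There is an $m_0(z)$ such that, for $m\ge m_0$, the transition is second order and obeys (12) at every $\mu>\mu_0$.*

*Proof.* Let $W=u^2V$, with maximum $W_*$ at $u_0$.

*Step 1: $u_0\le\sqrt2\,u_1$.* With $B(a)=a/(u^{-a}-1)$, we have

$$uW'/W=2z-2B(2-z)+B(2+z).$$

This decreases with $u$, because $u\partial_uB=[a/(2\sinh\frac{a\ln u}{2})]^2$ decreases with $a$. It increases with $z$, because $-\frac12<\partial_aB<0$. At $(z,u)=(2,0.68)$ it is $4-5.186+1.088<0$, and at $(8/5,0.65)$ it is $3.2-4.254+0.969<0$, with terms rounded to three decimals. Hence $u_0<0.68$ always, and $u_0<0.65$ for $z\le8/5$.

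The series $s=\sum_{i\ge0}u^{z+ni}/(z+ni)$ gives $zfs/u^z\le1-nu^n/(z+n)$. By (3), $M<V$, and so $u<u_1$, whenever

$$\frac{z(1-u^{2-z})}{2-z}>1-\frac{nu^n}{z+n}.$$

The left side increases with $z$.

- For $z\ge8/5$ and $u=0.485$, the left side exceeds $1.005$.
- For $3/2\le z\le8/5$ and $u=0.46$, the left side exceeds $0.965$ and the right side is below $0.958$.

Since $0.485\sqrt2>0.68$ and $0.46\sqrt2>0.65$, the claim follows.

*Step 2: an algebraic inequality.* For $0\le\lambda\le1$, put

$$\Lambda(\lambda)=\max_{u\in\{u_*,u_0,u_1\}}\Big[V-(1-\lambda)\frac{W_*}{u^2}\Big],\qquad y=\frac{V(u_0)}{M_*}.$$

We claim that $\Lambda>\lambda^2M_*$ for $\lambda>0$. For $\lambda=1$ this is (8). The point $u_0$ gives $\Lambda\ge\lambda yM_*$, which settles $\lambda<y$. For $y\le\lambda<1$, the point $u_1$ and Step 1 give

$$\Lambda/M_*\ge1-2y(1-\lambda)\ge\lambda^2+(1-\lambda)^2>\lambda^2 .$$

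Now set $\theta=\lambda+\vartheta(1-\lambda)$. Then

$$\Lambda+2\vartheta(1-\lambda)W_*-\theta^2M_*=(\Lambda-\lambda^2M_*)+\vartheta(1-\lambda)\big[2W_*-(\lambda+\theta)M_*\big]. \tag{18}$$

The first term on the right is nonnegative, and is bounded away from zero outside any neighborhood of $\lambda=0$. The bracket is positive for small $\lambda$ and $\vartheta$. We can therefore fix a small $\vartheta>0$ for which (18) has a positive minimum on $[0,1]$.

*Step 3: conclusion.* The condition $S_c^2>0$ requires $\mu^2W_*>m^2$, so $\lambda=1-m^2/(\mu^2W_*)$ lies in $(0,1)$. Insert in (7) narrow bumps at the three points, and then let $m\to\infty$. This gives $S_c^2/\mu^2\ge\Lambda(\lambda)-o(1)$, uniformly in $\mu$.

With the above $\theta$, Lemma 3(i) holds for $U=\vartheta m^2=\vartheta(1-\lambda)W_*\mu^2$. By (18), the coefficient of $\|j\|^2$ in (9) is positive at $S=S_c$ for all large $m$ and all $\mu>\mu_0$. Thus (13) holds, and the proof of Theorem 1(b) applies. ∎

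## IV. Supercurrent versus the superfluid velocity

We return to general $d$ and $1<z<d$, and take the low-temperature limit at fixed $\sigma=S/\mu$. Define

$$\tau_*=\tau(s_*),\qquad \sigma_1=\frac{s_*}{\sigma_c\tau_*},\qquad D=\sigma_c^2\tau_*-s_* .$$

Since $M(s_*)<V_*$, we have $D>0$ and $\sigma_1<\sigma_c$.

**Theorem 4.** *Let $0<\sigma<\sigma_c$ and $m^2>-b^2/4$. As $\mu\to\infty$, the minimizers satisfy $(\Omega-\Omega_N)/\mu^2\to\Phi(\sigma)$ and $J/\mu\to\Phi'(\sigma)$. For $\sigma_1\le\sigma<\sigma_c$,*

$$\Phi=-\frac{(\sigma_c-\sigma)^2}{2D},\qquad \Phi'=\frac{\sigma_c-\sigma}{D}. \tag{19}$$

*For $\sigma<\sigma_1$, the limit is given in terms of a parameter $s\in(0,s_*)$ by*

$$\sigma=\frac{s}{\tau\sqrt V},\qquad \Phi=\frac{\sigma^2}{2s}-\frac1{2\tau},\qquad \Phi'=\frac{1}{\tau\sqrt V}. \tag{20}$$

*Proof.* Since $H\ge0$, the quantity $\mu^{-2}\min F$ decreases to $\Phi=\inf_\rho(\sigma^2E_1-E_V)$. Let $\hat G=G$ for $s\le s_*$ and $\hat G=\sigma_c$ beyond, and put $\hat\tau(s)=\int_0^sds/\hat G^2$. By Lemma 1, $\hat G$ is concave and $\hat G^2\ge V$. We show that

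$$\Phi=\frac12\inf_{X>0}\Big[\frac{\sigma^2}{X}-\frac1{\hat\tau(X)}\Big]. \tag{21}$$

*Upper bound.* Let $dN$ concentrate on a shell of weight $N_0$ at $s=l$. In the limit,

$$\frac1{2E_1}=l+\frac1{2N_0},\qquad \frac1{2E_V}=\tau(l)+\frac1{2N_0V(l)} .$$

For $X\le s_*$, take $l=X$ and $N_0\to\infty$. For $X>s_*$, take $l=s_*$ and $1/(2N_0)=X-s_*$. In both cases the two expressions become $X$ and $\hat\tau(X)$.

*Lower bound.* Given $\rho\neq0$, put $q=2\,dN/ds$ and $X=1/(2E_1)$. On the interval where $j>0$, define

$$Z=\beta/j,\qquad Y=\hat\tau(s+Z)-\hat\tau(s).$$

Then $Z(0)=X$ and $Z_s=qZ^2-1$. Because $\hat G$ lies above its chord on $[s,s+Z]$, we have $Y\le Z/[\hat G(s)\hat G(s+Z)]$. Therefore

$$Y_s=\frac{qZ^2}{\hat G(s+Z)^2}-\frac1{\hat G(s)^2}\ge q\hat G^2Y^2-\frac1{\hat G^2}.$$

Define $\chi$ by $\chi(0)=1$ and $\chi_s=-\chi/(\hat G^2Y)$, and continue it as a constant where $j=0$. The last inequality gives

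$$-(\chi^2/Y)_s\ge\hat G^2(\chi_s^2+q\chi^2).$$

Integrating, we obtain $2E_V\le1/Y(0)=1/\hat\tau(X)$. This proves (21).

*Minimization.* The derivative of the bracket in (21) is $(\Sigma^2-\sigma^2)/X^2$, where $\Sigma=X/(\hat G\hat\tau)$. The function $\hat G\hat\tau$ vanishes at zero and has second derivative $\hat G_{ss}\hat\tau\le0$, with strict inequality near zero. Hence $\Sigma$ increases strictly. Near zero $\Sigma\propto u^{z-1}$, and for $X\ge s_*$ it equals $\sigma_cX/(X+D)$.

The infimum is thus attained at the unique root of $\Sigma(X)=\sigma$, and $\Phi'=\sigma/X$. This gives (19) and (20).

Finally, $\mu^{-2}\min F$ is concave in $\sigma^2$, and $E_1$ of any minimizer is a supergradient. Since $\Phi$ is differentiable, these supergradients converge to $d\Phi/d(\sigma^2)$. Hence $J/\mu=2\sigma E_1\to\Phi'$. ∎

The limiting curve does not depend on the mass. Between $\sigma_1$ and $\sigma_c$ the optimal shell stays at the maximum of $V$, and the current is exactly linear in the velocity. Below $\sigma_1$ the shell screens both gauge fields completely and moves toward the boundary.

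The function $\Phi'$ is continuous, so no jump of order $\mu$ in the current survives at fixed $\sigma>0$. For small $\sigma$, Eq. (20) gives

$$J\simeq(d-z)\,\mu\left[\frac{(d-z)\mu}{bS}\right]^{(d-1)/(z-1)}. \tag{22}$$

The horizon radius cancels from (22) when units are restored. In this regime the current decays as a temperature-independent power of the velocity.

## V. Conclusions and discussion

We have determined the order of the homogeneous $p$-wave superfluid transition at large velocity. It is first order in AdS$_4$ and second order for every $1<z<d$, for all masses above the Breitenlohner-Freedman bound. The second statement includes the five-dimensional Lifshitz black hole, which Ref. [7] left open.

The change at $z=1$ comes from the function $V$. For $z>1$ its maximum moves from the boundary into the bulk, and it strictly exceeds the harmonic means of $V$. The first property makes the critical velocity diverge. The second gives the coercive bound (13).

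Two questions are not settled here. Theorem 3 needs a large mass, so it does not prove the absence of a first-order transition at intermediate velocities for the light fields of Ref. [7]. Also, our results on the order concern the transition out of the normal phase, and do not decide where a Cave of Winds occurs.

Like the phase diagrams of Refs. [6,7], our results compare homogeneous states at fixed velocity. On the branch (19)-(20) one has $\partial J/\partial S<0$. In relativistic superfluids this signals an instability to inhomogeneous perturbations [12,13]. Its outcome in the Lifshitz background, and the effect of backreaction on the thin shell, remain to be studied.
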